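# The Wasserstein evolution formula for processes with drift, diffusion and jumps in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi, Corbetta and Jourdain computed the time derivative of $W_p^p$ between the marginals of two Markov processes in two cases: pure jump processes with bounded rates and moments of order greater than $p$, and a restricted class of one-dimensional piecewise deterministic processes. We prove the formula for continuity equations with measure-valued sources in any dimension. This removes the extra moment, allows unbounded rates, and covers multidimensional piecewise deterministic processes with measurable coefficients as well as elliptic jump diffusions.

## 1. Introduction and results

Write $\mu(f)=\int f\,d\mu$, $(\phi\oplus\psi)(x,y)=\phi(x)+\psi(y)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $r^-=\max(-r,0)$. Fix $p\ge1$ and put $c(x,y)=|x-y|^p$ on $\mathbb R^d\times\mathbb R^d$.

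A *Kantorovich pair* for $(\mu,\nu)$ is a pair of upper semicontinuous functions $\phi\in L^1(\mu)$, $\psi\in L^1(\nu)$ with values in $[-\infty,\infty)$, such that $\phi\oplus\psi\le c$ everywhere and $\mu(\phi)+\nu(\psi)=W_p^p(\mu,\nu)$. Such pairs exist when the $p$-th moments are finite [V, Theorem 5.10]. The potentials in [ACJ] have the opposite sign.

Let $\mu_t,\nu_t$ be the marginals of Markov processes with generators $L,\tilde L$, and set $\mathcal W(t)=W_p^p(\mu_t,\nu_t)$. Duality suggests that
$$\mathcal W'(t)=\mu_t(L\phi)+\nu_t(\tilde L\psi),\tag{1}$$
where $(\phi,\psi)$ is a Kantorovich pair at time $t$.

### Previous results

Alfonsi, Corbetta and Jourdain proved (1), in integrated form, in two cases.

* **Pure jump processes** [ACJ, Theorem 3.1]. The processes are time-homogeneous, with bounded rates and locally bounded moments of order $p(1+\varepsilon)$ for some $\varepsilon>0$.
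* **Piecewise deterministic Markov processes (PDMPs) with $d=1$ and $p>1$** [ACJ, Theorem 6.4]. The drift is bounded and locally Lipschitz. The rate is bounded and continuous. The jumps are bounded, and their kernel satisfies continuity and non-atomicity conditions. The initial laws have no atoms, full support, moments of order $p(1+\varepsilon)$, and tails no lighter than exponential.

Without jumps, the derivative is known from the theory of continuity equations [AGS, Theorem 8.4.7], [S, Theorem 5.24]. The authors of [ACJ] point out the difficulty of mixing drift and jumps, which confines them to $d=1$. Later related work treats finite chains [M], the derivative at time zero for Lévy processes [LO], and equations without jumps [CGS]. To my knowledge, the two theorems above remain the most general results on (1) for processes with jumps.

### New results

A *flow* is a family $(\mu_t)_{t\in[0,T]}$ of probability measures, together with a Borel vector field $v_t(x)$, a finite Borel rate $\lambda_t(x)\ge0$, and a Borel family of measures $\sigma_t\ge0$. We require $\int_0^T(\mu_t(|v_t|+\lambda_t)+\sigma_t(\mathbb R^d))\,dt<\infty$ and, with $S_t=\sigma_t-\lambda_t\mu_t$,
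$$\mu_t(f)-\mu_s(f)=\int_s^t\big(\mu_r(v_r\cdot\nabla f)+S_r(f)\big)\,dr\qquad(f\in C_c^\infty,\ s\le t).\tag{2}$$
A PDMP with jump kernel $Q_t$ has $\sigma_t=\int\lambda_t(x)Q_t(x,\cdot)\,\mu_t(dx)$.

Consider two flows $(\mu,v,\lambda,\sigma)$ and $(\nu,\tilde v,\tilde\lambda,\tilde\sigma)$. If $p=1$, we always assume $v=\tilde v=0$ and omit all drift terms. Put $R=\langle x\rangle+\langle y\rangle$.

**(H)** The $p$-th moments of $\mu_t,\nu_t$ are bounded on $[0,T]$. There are Borel functions $\alpha,\beta$ with values in $[0,\infty]$ such that $\int_0^T(\mu_t(\alpha_t)+\nu_t(\beta_t))\,dt<\infty$ and
$$(|v_t(x)|+|\tilde v_t(y)|)R^{p-1}+(\lambda_t(x)+\tilde\lambda_t(y))R^p\le\alpha_t(x)+\beta_t(y).$$

For example, (H) holds if, for some $m\ge p$, both flows have bounded $m$-th moments and satisfy
$$\int_0^T\Big(\|v_t\|_{L^{m/(m-p+1)}(\mu_t)}+\|\lambda_t\|_{L^{m/(m-p)}(\mu_t)}\Big)dt<\infty.\tag{3}$$
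Indeed, if $N_t$ is one plus the norm of $v_t$ in (3), Young's inequality gives $|v_t|R^{p-1}\le N_t\big((|v_t|/N_t)^{m/(m-p+1)}+R^m\big)$. The other terms are similar. The value $m=p$ is allowed.

Jumps may land on a $\mu_t$-null set, so we need a condition on the landing points. Call $x\in\operatorname{supp}\mu$ *regular for $(\mu,\nu)$* if at least one of the following holds:

* $x$ is interior to the convex hull of $\operatorname{supp}\mu$;
* for some $m\ge p$, $\nu$ has a finite $m$-th moment and $\int_0^1\mu(B(x,r))^{-(p-1)/m}\,dr<\infty$.

**(R)** For a.e. $t$, the part of $\sigma_t$ singular to $\mu_t$ is carried by points regular for $(\mu_t,\nu_t)$. The same holds with the two flows exchanged.

**Theorem 1.** *Under (H), $\mathcal W$ is absolutely continuous on $[0,T]$. If (R) also holds, there is a null set of times outside which the following is true. For every optimal plan $\pi$ and every Kantorovich pair $(\phi,\psi)$ for $(\mu_t,\nu_t)$, we have $\phi\in L^1(\sigma_t+\lambda_t\mu_t)$, $\psi\in L^1(\tilde\sigma_t+\tilde\lambda_t\nu_t)$, and*
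$$\mathcal W'(t)=\int\nabla_xc(x,y)\cdot\big(v_t(x)-\tilde v_t(y)\big)\,d\pi+S_t(\phi)+\tilde S_t(\psi).\tag{4}$$

**Proposition 2.** *Under (H), the part of (R) concerning the first flow holds in each of these cases:*

*(a) $p=1$;*

*(b) the flow is that of a time-homogeneous pure jump process;*

*(c) the convex hull of $\operatorname{supp}\mu_t$ is $\mathbb R^d$ for a.e. $t$;*

*(d) $v,\lambda$ are locally bounded on $[0,T]\times\mathbb R^d$, and the $\nu_t$ have finite moments of an order $m\ge p$ with $m>(d+1)(p-1)$.*

Now consider generators with Borel coefficients,
$$L_tf(x)=\operatorname{tr}(a_t(x)D^2f(x))+b_t(x)\cdot\nabla f(x)+\lambda_t(x)\int(f(z)-f(x))\,Q_t(x,dz).$$
We use only that the marginals solve the forward equation on $C_c^\infty$.

In (1), interpret $\nabla\phi(x)$ as $\int\nabla_xc(x,y)\,\pi(dy|x)$ for an optimal plan $\pi$. This is the usual gradient at $\mu_t$-a.e. point where $\phi$ is differentiable. Interpret the second-order term as $-\int\nabla\phi\cdot\operatorname{div}(a_tu_t)\,dx$, where $u_t\in W^{1,1}$ is the density of $\mu_t$ given by Lemma 8. Use the same conventions, with the same plan, for $\psi$.

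**Corollary 3.** *Let $m\ge p$. Suppose both processes have bounded $m$-th moments on $[0,T]$, with $\lambda_t(x)\le C\langle x\rangle^{m-p}$ and $|b_t(x)|\le C\langle x\rangle^{m-p+1}$. Suppose each is of one of the following types.*

* ***(J)*** *A time-homogeneous pure jump process.*
* ***(P)*** *A PDMP ($a=0$), with $p>1$. Either $m>(d+1)(p-1)$, or its support has convex hull $\mathbb R^d$ at a.e. time.*
* ***(D)*** *A jump diffusion, with $p>1$, $m>2(p-1)$ and $\int_0^T\mu_t(|b_t|^2)\,dt<\infty$. The symmetric matrix $a$ is bounded, uniformly elliptic, and Lipschitz in $x$ uniformly in $t$.*

*Then $\mathcal W$ is absolutely continuous on $[0,T]$, and for a.e. $t$ formula (1) holds for all optimal plans and Kantorovich pairs.*

Type (J) with $m=p$ gives the formula of [ACJ, Theorem 3.1] with $\varepsilon=0$. Taking $m>p$ allows unbounded rates.

Type (P) contains [ACJ, Theorem 6.4], whose marginals have full support by [ACJ, Proposition 6.8]. It applies in every dimension, without continuity assumptions or bounded jumps. When $m>(d+1)(p-1)$, the initial laws may be singular, for example Dirac masses. Type (D) has no counterpart in [ACJ].

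**A joint condition such as (H) is needed.** Take $d=1$, $p=2$, $T=1$ and $\mu_t=(1-u_t)\delta_0+u_t\delta_1$, where $u_t=t^{3/2}\sin^2(1/t)$. This is a two-state jump flow with finite total activity $\int_0^1|u_t'|\,dt$. Let $\nu_t$ be the law of $U^{-1/3}$, with $U$ uniform on $(0,1)$. Then $\mathcal W(t)=3+u_t-3u_t^{2/3}$, which has infinite variation.

**Limits of the result.** I do not know whether (R) can be removed. General generators of infinite jump activity, and $p=1$ with drift, are not treated. The local Lipschitz bound on $(0,\infty)$ that [ACJ] obtain from their extra moment is not claimed here.

**Method and credit.** The main difficulty is that $\phi$ has no a priori lower bound where jumps land. Lemma 6 bounds it below by the potential of an auxiliary transport problem. That potential is controlled by the time derivative of its own value function.

The comparison step uses the lattice structure of dual transport problems, going back to Shapley [Sh]; see also Léger and Sylvestre [LS]. The concave dual problems below are of entropy-transport type [LMS], and the envelope argument is the one in [ACJ]. Lemma 7 combines Morrey-type chaining with a local boundedness argument in the style of [GM]. Lemma 8 adapts the estimates of [BG].

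## 2. Preliminaries

Assume (H) throughout Sections 2–6. Statements about the first flow also apply to the second. Put
$$\omega(t)=1+\mu_t(\alpha_t)+\nu_t(\beta_t)+(\sigma_t+\tilde\sigma_t)(\langle\cdot\rangle^p).$$

**Lemma 4.** *(i) We have $\omega\in L^1(0,T)$. Equation (2) holds for all $f\in C^1$ with $|\nabla f|\le C\langle x\rangle^{p-1}$. The function $\langle x\rangle^p$ is uniformly integrable with respect to the family $(\mu_t)$.*

*(ii) For a.e. $t$, $S_t(1)=0$ and $\sigma_t$ is carried by $\operatorname{supp}\mu_t$.*

*Proof.* Integrating (H) against $\mu_t\otimes\nu_t$ shows that $\mu_t(|v_t|\langle x\rangle^{p-1}+\lambda_t\langle x\rangle^p)$ is integrable in $t$. By cutoff and mollification, (2) holds for bounded $C^1$ functions with bounded gradient. Apply it to $f_M=M\langle x\rangle^p/(M+\langle x\rangle^p)$ and let $M\to\infty$. Monotone convergence gives $\int_0^T\sigma_t(\langle x\rangle^p)\,dt<\infty$. A further cutoff extends (2) as stated.

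The continuous functions $t\mapsto\mu_t(\langle x\rangle^p-f_M)$ decrease to zero. The convergence is uniform by Dini's theorem, which proves (i).

Taking $f=1$ gives $S_t(1)=0$ a.e. For each rational ball, choose a smooth $\chi\ge0$ that is positive exactly on that ball. At a.e. time when $\mu_t(\chi)=0$, the derivative of $\mu_t(\chi)$ vanishes, and so do the drift and loss terms in (2). Hence $\sigma_t(\chi)=0$ at a.e. such time. ∎

We use two standard facts, consequences of the Dunford–Pettis theorem and Mazur's lemma.

**(F1)** If absolutely continuous functions $D_n$ converge pointwise to $D$ and $(D_n')$ is uniformly integrable, then $D$ is absolutely continuous and $D_n'\rightharpoonup D'$ in $L^1$.

**(F2)** If $z_n\rightharpoonup z$ in $L^1$, then $\liminf z_n\le z\le\limsup z_n$ a.e.

If a measure $\pi\ge0$ has marginals at most $2\mu_t$ and $2\nu_t$, then for Borel $E$ and $M>0$,
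$$\int_E\alpha_t\oplus\beta_t\,d\pi\le2\mu_t((\alpha_t-M)^+)+2\nu_t((\beta_t-M)^+)+2M\pi(E).\tag{5}$$

## 3. Lipschitz costs

Let $\kappa$ be a Lipschitz function on $\mathbb R^{2d}$, of class $C^1$ if $p>1$. Let $F(x,r)$ and $G(y,r)$ be Lipschitz $C^1$ functions that are concave and nondecreasing in $r$. Assume $F(0,r)+G(0,-r)\to-\infty$ as $|r|\to\infty$. Define
$$D(t)=\sup\big\{\mu_t(F(\cdot,\phi))+\nu_t(G(\cdot,\psi)):\ \phi,\psi\text{ Lipschitz},\ \phi\oplus\psi\le\kappa\big\}.$$

A *solution* at time $t$ is a triple $Z=(\phi,\psi,\pi)$ such that:

* $(\phi,\psi)$ is admissible in this supremum;
* $\pi\ge0$ has marginals $F_r(\cdot,\phi)\mu_t$ and $G_r(\cdot,\psi)\nu_t$;
* $\phi\oplus\psi=\kappa$ holds $\pi$-a.e.

By concavity, the pair in any solution is a maximizer. Set
$$\begin{aligned}I_t(Z)={}&\pi\big(v_t(x)\cdot\nabla_x\kappa+\tilde v_t(y)\cdot\nabla_y\kappa\big)+\mu_t(v_t\cdot F_x(\cdot,\phi))+\nu_t(\tilde v_t\cdot G_y(\cdot,\psi))\\&+S_t(F(\cdot,\phi))+\tilde S_t(G(\cdot,\psi)).\end{aligned}$$

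**Proposition 5.** *Solutions exist at every time, and $D$ is absolutely continuous. For a.e. $t$ there are solutions $Z^-,Z^+$ with $I_t(Z^-)\le D'(t)\le I_t(Z^+)$.*

*Proof.* **Existence.** Replace $\psi$ by $\inf_x(\kappa(x,\cdot)-\phi(x))$, and then replace $\phi$ in the same way. This does not decrease the objective and makes both functions $\operatorname{Lip}(\kappa)$-Lipschitz.

For such pairs the objective is at most $F(0,\phi(0))+G(0,\psi(0))+C$, and $\phi(0)+\psi(0)\le\kappa(0,0)$. Coercivity therefore bounds $\phi(0)$ and $\psi(0)$ for near-maximizers. So we may restrict the supremum to a class $\mathcal K$ of equi-Lipschitz admissible pairs bounded at the origin. One class works for all marginals with a given bound on their first moments. Arzelà–Ascoli gives a maximizer $(\phi,\psi)\in\mathcal K$.

Differentiating along segments shows that this pair also maximizes the linear dual functional for the measures $F_r(\cdot,\phi)\mu_t$ and $G_r(\cdot,\psi)\nu_t$. Adding opposite constants to $\phi$ and $\psi$ shows that these measures have equal mass. Kantorovich duality gives $\pi$, which is zero if the masses vanish.

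**Mollified problem.** Let $\rho_\delta$ be a smooth even mollifier supported in $B(0,\delta)$, with $\delta=1/j$. Put
$$\mu_t^\delta=\mu_t*\rho_\delta,\qquad v_t^\delta\mu_t^\delta=(v_t\mu_t)*\rho_\delta,\qquad S_t^\delta=S_t*\rho_\delta,$$
and likewise for the second flow. Let $D^\delta$ and $I_t^\delta$ be the corresponding quantities. By Lemma 4, the mollified equation (2) holds for every Lipschitz $f$. Taking suprema over $\mathcal K$ shows that $D^\delta$ is absolutely continuous, with $|(D^\delta)'|\le C\omega$ and $|D^\delta-D|\le C\delta$.

The map $t\mapsto(v_t^\delta\mu_t^\delta,S_t^\delta)$ is Bochner integrable in $L^1(dx)\times L^1(\langle x\rangle dx)$. At its Lebesgue points, $\mu_t^\delta(f)$ is differentiable for all Lipschitz $f$ simultaneously.

Take $t\in(0,T)$ that is such a point for both flows and at which $D^\delta$ is differentiable. Let $Z^\delta=(\phi^\delta,\psi^\delta,\pi^\delta)$ be a solution at time $t$ with its pair in $\mathcal K$. The objective of this fixed pair at time $s$ is at most $D^\delta(s)$, with equality at $s=t$. Hence the two derivatives agree at $t$.

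The marginals of $\pi^\delta$ are absolutely continuous. If $p>1$, Rademacher's theorem gives $\nabla\phi^\delta=\nabla_x\kappa$ and $\nabla\psi^\delta=\nabla_y\kappa$, $\pi^\delta$-a.e. In all cases, therefore, $(D^\delta)'(t)=I_t^\delta(Z^\delta)$.

**Passage to the limit.** By (F1) and (F2), $D$ is absolutely continuous, and for a.e. $t$,
$$\liminf_\delta I^\delta_t(Z^\delta)\le D'(t)\le\limsup_\delta I^\delta_t(Z^\delta).$$
Fix such a $t$ with $\omega(t)<\infty$. Every subsequence of $(Z^\delta)$ has a further subsequence along which the potentials converge locally uniformly and the plans converge weakly. The limit $Z$ is a solution. It remains to show that $I_t^\delta(Z^\delta)\to I_t(Z)$.

The source terms converge by dominated convergence. The drift terms converge if $v_t,\tilde v_t\in C_c$. The general case follows by approximating these fields in $L^1(\mu_t)$ and $L^1(\nu_t)$. Indeed, $v\mapsto v^\delta$ is a contraction from $L^1(\mu_t)$ to $L^1(\mu_t^\delta)$, the functions $\nabla\kappa,F_x,G_y$ are bounded, and the marginals of $\pi^\delta$ are at most $C\mu_t^\delta$ and $C\nu_t^\delta$. ∎

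## 4. Uniform integrability at the landing points

Call a Kantorovich pair at time $t$ *normalized* if $\mu_t(\phi)=\nu_t(\psi)$. Integrating the constraint in one variable gives constants $K_0,K_1$, independent of $t$, such that every normalized pair satisfies
$$\phi,\psi\le K_0\langle\cdot\rangle^p,\qquad\mu_t(|\phi|)+\nu_t(|\psi|)<K_1.$$
By Lemma 4,
$$\tau_n:=\sup_t(\mu_t+\nu_t)\big((K_0\langle\cdot\rangle^p-n^p/2)^+\big)\longrightarrow0.$$
Choose $\varepsilon_n\in(0,1/4]$ with $\varepsilon_n\to0$ and $\tau_n/\varepsilon_n\to0$.

Let $h_n(r)=\int_0^rp(s\wedge n)^{p-1}ds$ and $c_n(x,y)=h_n(|x-y|)$. Then $c_n$ is Lipschitz, $c\wedge n^p\le c_n\le c$, and $h_n(r+s)\le2^p(h_n(r)+h_n(s))$. Fix $g\in C_c^1(\mathbb R^{2d})$ and put
$$\kappa_n=c_n+\varepsilon_ng.$$
We consider only $n$ so large that $\varepsilon_n(\|g\|_\infty+\|\nabla g\|_\infty)\le1$.

An *$(n,K)$-triple* at time $t$ is a triple $(\phi,\psi,\pi)$ such that:

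* $\phi,\psi$ are Lipschitz and $\phi\oplus\psi\le\kappa_n$, with equality $\pi$-a.e.;
* the marginals of $\pi$ have densities in $[3/4,5/4]$ with respect to $\mu_t$ and $\nu_t$;
* $\mu_t(|\phi|)+\nu_t(|\psi|)\le K$.

Integrating the constraint, and then using equality $\pi$-a.e., gives
$$\phi,\psi\le q_n:=C_K(1+h_n(|\cdot|))\le q:=C_K(1+|\cdot|^p),\qquad|\phi|\oplus|\psi|\le CR^p\quad\pi\text{-a.e.}\tag{6}$$
For integers $k\ge4$, define
$$U_t^k(\phi,\psi)=\sigma_t((\phi+k)^-)+\tilde\sigma_t((\psi+k)^-).$$

**Lemma 6.** *Given $g$ and $K$, there are functions $e_{n,k}\ge0$ on $[0,T]$ such that:*

1. *for a.e. $t$, every $(n,K)$-triple satisfies $U_t^k(\phi,\psi)\le e_{n,k}(t)$;*
2. *$\sup_n\|e_{n,k}\|_{L^1}\to0$ as $k\to\infty$;*
3. *for each $k$, the sequence $(e_{n,k})_n$ is uniformly integrable.*

*Proof.* **The auxiliary problem.** Let $f_0(r)=-\int_r^\infty\min(1,(1-s)^+)\,ds$. This function is concave, nondecreasing and $C^1$. It has slope $1$ on $(-\infty,0]$, vanishes on $[1,\infty)$, and satisfies
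$$r^-\le-f_0(r)\le(1-r)f_0'(r).\tag{7}$$
Apply Proposition 5 with
$$F=f_0,\qquad G=2f_0,\qquad\kappa(x,y)=\kappa_n(x,y)+k-q_n(y).$$
Call the value $N(t)\le0$. Let $(\Phi,\Psi,\gamma)$ be any solution at time $t$.

**Comparison.** Let $(\phi,\psi,\pi)$ be an $(n,K)$-triple. Put $\phi_0=\phi+k$ and $\psi_0=\psi-q_n\le0$. The pair $(\phi_0,\psi_0)$ is admissible for $\kappa$, and hence so is $(\Phi\wedge\phi_0,\Psi\vee\psi_0)$. Since $(\Phi,\Psi)$ is optimal, $f_0'\le1$, and $f_0'=1$ on $(-\infty,0]$, we obtain
$$2\nu_t((\psi_0-\Psi)^+)\le\mu_t((\Phi-\phi_0)^+).$$
On the other hand, $\Phi\oplus\Psi\le\kappa=\phi_0\oplus\psi_0$ holds $\pi$-a.e. Thus $(\Phi-\phi_0)^+(x)\le(\psi_0-\Psi)^+(y)$ holds $\pi$-a.e., and
$$\tfrac34\,\mu_t((\Phi-\phi_0)^+)\le\tfrac54\,\nu_t((\psi_0-\Psi)^+).$$
Both integrals are finite, so the two inequalities force them to vanish. By continuity,
$$\Phi\le\phi+k\quad\text{on }\operatorname{supp}\mu_t.\tag{8}$$

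**The auxiliary plan is small.** The marginals of $\gamma$ are $f_0'(\Phi)\mu_t$ and $2f_0'(\Psi)\nu_t$. Hence, $\gamma$-a.e., both $1-\Phi(x)$ and $1-\Psi(y)$ are positive, and their sum is
$$2-\kappa(x,y)\le q(y)+3-k.$$
In particular, each is at most $q(y)$, and $\gamma$ is carried by $\{q(y)>k-3\}$. With (7), this gives
$$\gamma(\mathbb R^{2d})\le C/k,\qquad|N(t)|\le4\nu_t\big(q\,1_{\{q>k-3\}}\big),\tag{9}$$
and
$$-\mu_t(\lambda_tf_0(\Phi))-2\nu_t(\tilde\lambda_tf_0(\Psi))\le\int(\lambda_t(x)+\tilde\lambda_t(y))\,q(y)\,d\gamma\le C\gamma(\alpha_t\oplus\beta_t).$$
Also $|\nabla\kappa|\le CR^{p-1}$. All these constants are independent of $n,k,t$.

**The derivative of $N$.** For a.e. $t$, take the solution $Z^+$ of Proposition 5. The preceding bounds, (7), and $f_0(\Psi)\le0$ give
$$N'(t)\le C\gamma(\alpha_t\oplus\beta_t)-\sigma_t(\Phi^-).$$
By (9) and (5) with $M=\sqrt k$, we have $\gamma(\alpha_t\oplus\beta_t)\le Cr_k(t)$, where
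$$r_k(t)=\mu_t((\alpha_t-\sqrt k)^+)+\nu_t((\beta_t-\sqrt k)^+)+k^{-1/2}.$$
Using (8) and Lemma 4(ii), we conclude that for a.e. $t$ and every $(n,K)$-triple,
$$\sigma_t((\phi+k)^-)\le\sigma_t(\Phi^-)\le Cr_k(t)-N'(t).$$
The integral of the right side is at most $C\|r_k\|_{L^1}+|N(T)|$. By (9), this tends to zero as $k\to\infty$, uniformly in $n$. Adding the symmetric bound for $\psi$ gives functions with properties 1 and 2.

Finally, $U_t^k\le j\omega(t)+U_t^j$ for every $j\ge4$. We may therefore replace $e_{n,k}$ by $\min\{e_{n,k},\inf_j(j\omega+e_{n,j})\}$, which also has property 3. ∎

## 5. Stability at regular points

**Lemma 7.** *Fix $t$ and $g$. Let $(\phi_j,\psi_j,\pi_j)$ be $(n_j,K)$-triples with $n_j\to\infty$. Let $(\phi,\psi)$ be a Kantorovich pair with $\phi_j\to\phi$ in $L^1(\mu_t)$. Then $\phi_j(x)\to\phi(x)$ at every point $x$ regular for $(\mu_t,\nu_t)$.*

*Proof.* Drop the index $t$. Use $j=\infty$ for the pair $(\phi,\psi)$, with an optimal plan and the cost $c$. Let $\Sigma_j$ be the set where $\phi_j\oplus\psi_j$ equals the corresponding cost. Write $B_r=B(x,r)$, and let $\bar\phi_j(r)$ be the $\mu$-average of $\phi_j$ on $B_r$.

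Let $r\le1$, $(x',y')\in\Sigma_j$, $x'\in B_r$ and $x''\in B_{2r}$. The constraint at $(x'',y')$ gives
$$\phi_j(x'')\le\phi_j(x')+Cr\langle y'\rangle^{p-1}.\tag{10}$$
We claim that there is a nonincreasing $\Gamma\in L^1(0,1)$ such that, for small $r$ and uniformly in large $j\le\infty$,
$$\phi_j\le\bar\phi_j(r)+Cr\Gamma(r)\quad\text{on }B_{2r}.\tag{11}$$

Suppose first that $x$ satisfies the integral condition in the definition of regularity. This is always so if $p=1$. Average (10) over $x'\in B_r$ with respect to $\mu(dx')\pi_j(dy'|x')\le\frac43\pi_j$. Hölder's inequality gives (11) with $\Gamma(r)=\mu(B_r)^{-(p-1)/m}$.

Suppose next that $p>1$ and $x$ is interior to the convex hull of the support. By compactness of the unit sphere, there are $\delta>0$ and finitely many $z_i\in\operatorname{supp}\mu$ such that $\max_ie\cdot(z_i-x)\ge3\delta$ for every unit vector $e$. Choose $M$ with $\frac54\nu(|y|>M)<\frac34\min_i\mu(B(z_i,\delta))$. Then every $\Sigma_j$ contains points $(x_i,y_i)$ with $x_i\in B(z_i,\delta)$ and $|y_i|\le M$.

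Let $(x',y')\in\Sigma_j$ with $x'\in B_\delta$. The constraints at $(x',y_i)$ and $(x_i,y')$ imply
$$h_{n_j}(|y'-x'|)-h_{n_j}(|y'-x_i|)\le C.$$
If $|y'|$ is large, choose $i$ with $(x_i-x')\cdot(y'-x')\ge\delta|y'-x'|$. Then $|y'-x_i|\le|y'-x'|-\delta/2$. The left side is therefore at least $\frac{p\delta}{2}(|y'-x_i|\wedge n_j)^{p-1}$. This bounds $|y'|$ uniformly for large $j$, so (11) holds with $\Gamma=1$.

Apply (11) at radii $r$ and $2r$ to get $|\bar\phi_j(2r)-\bar\phi_j(r)|\le Cr\Gamma(r)$. Since $\sum_i2^{-i}\Gamma(2^{-i})<\infty$, the averages $\bar\phi_j(2^{-i})$ converge as $i\to\infty$, uniformly in large $j\le\infty$. Their limit is at least $\phi_j(x)$ by (11), and at most $\phi_j(x)$ by upper semicontinuity. For each fixed $r$ we have $\bar\phi_j(r)\to\bar\phi_\infty(r)$. The lemma follows. ∎

## 6. Proof of Theorem 1

Let $\mathcal G\subset C_c^1(\mathbb R^{2d})$ and $\mathcal L\subset C_c^1(\mathbb R^d)$ be countable sets that are uniformly dense in $C_0$, with $-\mathcal G=\mathcal G$. Put $\theta(r)=\sqrt{1+r^2}-1$.

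For $g\in\mathcal G$ and $\ell,\tilde\ell\in\mathcal L$, apply Proposition 5 with the cost $\kappa_n$ and
$$F(x,r)=r-\varepsilon_n\theta(r-\ell(x)),\qquad G(y,r)=r-\varepsilon_n\theta(r-\tilde\ell(y)).$$
Call the value $D_n(t)$, and put $\Theta(\phi,\psi)=\mu_t(\theta(\phi-\ell))+\nu_t(\theta(\psi-\tilde\ell))$. The function $g$ will select among optimal plans, and $\ell,\tilde\ell$ among potentials. In Steps 1 and 2, constants may depend on $g,\ell,\tilde\ell$, but not on $n,k,t$.

### Step 1. A selection inequality

Let $(\phi,\psi)$ be a normalized Kantorovich pair at time $t$, and let $\pi$ be an optimal plan. Let $\hat\phi_n,\hat\psi_n$ be the truncations of $\phi,\psi$ to $[-n^p/2,n^p/2]$. Then
$$\hat\phi_n\oplus\hat\psi_n\le c\wedge n^p\le c_n,\qquad\mu_t(\hat\phi_n)+\nu_t(\hat\psi_n)\ge\mathcal W(t)-\tau_n.$$
For any solution $(\phi_n,\psi_n,\pi_n)$, equality $\pi_n$-a.e. and the concavity of $F,G$ give
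$$\varepsilon_n\pi_n(g)\le\pi_n\big((\phi_n-\hat\phi_n)\oplus(\psi_n-\hat\psi_n)\big)\le D_n(t)-\mathcal W(t)+\tau_n+\varepsilon_n\Theta(\hat\phi_n,\hat\psi_n).$$
Integrating $\phi_n\oplus\psi_n\le\kappa_n$ against $\pi$ gives
$$D_n(t)\le\mathcal W(t)+\varepsilon_n\pi(g)-\varepsilon_n\Theta(\phi_n,\psi_n).$$
Together these yield
$$\pi_n(g)+\Theta(\phi_n,\psi_n)\le\pi(g)+\Theta(\hat\phi_n,\hat\psi_n)+\tau_n/\varepsilon_n.\tag{12}$$

In particular, $\Theta(\phi_n,\psi_n)$ is bounded. Every solution is therefore an $(n,K)$-triple for some $K=K(g,\ell,\tilde\ell)$. Its marginal densities lie in $[1-\varepsilon_n,1+\varepsilon_n]$, so the same inequalities give
$$|D_n(t)-\mathcal W(t)|+|\pi_n(c_n)-\mathcal W(t)|\le C\varepsilon_n.\tag{13}$$

### Step 2. Absolute continuity

Set $A(x,y)=\nabla_xc(x,y)\cdot(v_t(x)-\tilde v_t(y))$, and define $A_n$ in the same way from $c_n$. Set
$$B^k(\phi,\psi)=\sigma_t(\phi\vee(-k))-\mu_t(\lambda_t\phi)+\tilde\sigma_t(\psi\vee(-k))-\nu_t(\tilde\lambda_t\psi).$$
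By (6) and (H), every solution $Z=(\phi_n,\psi_n,\pi_n)$ satisfies
$$\pi_n(|A_n|)+\mu_t(\lambda_t|\phi_n|)+\sigma_t(|\phi_n\vee(-k)|)\le Ck\omega(t),$$
and likewise for $\psi_n$. We also have $|F_x|\le C\varepsilon_n$, $|F(x,r)-r|\le\varepsilon_n(|r|+C)$ and $0\le F_r\le2$, with the same bounds for $G$. Hence
$$-2U_t^k(\phi_n,\psi_n)-C\varepsilon_nk\omega(t)\le I_t(Z)-\pi_n(A_n)-B^k(\phi_n,\psi_n)\le C\varepsilon_nk\omega(t).\tag{14}$$

Proposition 5 and Lemma 6 now give $|D_n'|\le Ck\omega+2e_{n,k}$ a.e., for every $k$. Thus $(D_n')$ is uniformly integrable. By (13) and (F1), $\mathcal W$ is absolutely continuous and $D_n'\rightharpoonup\mathcal W'$.

### Step 3. The exceptional set

Assume (R). From now on, $e_{n,k}$ denotes the functions of Lemma 6 for $g$ and $K=K_1$. They do not depend on $\ell,\tilde\ell$.

Pass to a subsequence in $n$ along which $e_{n,k}\rightharpoonup e_k$ in $L^1$, for all $g\in\mathcal G$ and all $k$. Since $\|e_k\|_{L^1}\to0$, we have $\inf_ke_k=0$ a.e. By (F2), for a.e. $t$ and all $g,\ell,\tilde\ell,k$,
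$$\liminf_n(D_n'+2e_{n,k})(t)\le\mathcal W'(t)+2e_k(t),\qquad\mathcal W'(t)\le\limsup_nD_n'(t).\tag{15}$$

Fix $t$ with $\omega(t)<\infty$ at which these statements hold, together with (R) and the conclusions of Lemma 4(ii), Proposition 5 and Lemma 6, for all our countably many parameters. This excludes a single null set.

At this time, for each $\eta>0$ there is $g\in\mathcal G$ such that
$$\pi'(|A-g|)\le\eta\quad\text{whenever }\pi'\ge0\text{ has marginals at most }2\mu_t,\,2\nu_t.\tag{16}$$
To see this, first cut $A$ off smoothly outside a large ball, using $|A|\le p\,\alpha_t\oplus\beta_t$ and (5). Next approximate $v_t,\tilde v_t$ in $L^1$ by continuous fields. Finally approximate the resulting function uniformly.

### Step 4. Convergence to a prescribed Kantorovich pair

Fix a normalized Kantorovich pair $(\phi,\psi)$, a function $g\in\mathcal G$, and $k$. We claim that $\lambda_t\phi\in L^1(\mu_t)$ and $\tilde\lambda_t\psi\in L^1(\nu_t)$. We also claim that there are optimal plans $\pi^-,\pi^+$, each minimizing $\pi(g)$ among optimal plans, such that
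$$\pi^-(A)+B^k(\phi,\psi)-2e_k(t)\le\mathcal W'(t)\le\pi^+(A)+B^k(\phi,\psi).\tag{17}$$

Choose $\ell_j,\tilde\ell_j\in\mathcal L$ with $\ell_j\to\phi$ in $L^1(\mu_t)$ and $\tilde\ell_j\to\psi$ in $L^1(\nu_t)$. For the parameters $(g,\ell_j,\tilde\ell_j)$, use (15) to choose $n_j\ge j$ with
$$D_{n_j}'(t)+2e_{n_j,k}(t)\le\mathcal W'(t)+2e_k(t)+1/j.$$
Take $n_j$ large enough that the terms containing $\varepsilon_{n_j}$ in (13) and (14) are at most $1/j$. Let $(\phi_j,\psi_j,\pi_j)$ be the corresponding solution $Z^-$, and let $\Theta_j$ be the corresponding penalty.

Along a subsequence, $\pi_j$ converges weakly to a coupling $\pi^-$ of $\mu_t$ and $\nu_t$. By (13), $\pi^-(c\wedge M)\le\mathcal W(t)$ for all $M$, so $\pi^-$ is optimal.

Since $\theta(r)\le|r|$, we have $\Theta_j(\hat\phi_{n_j},\hat\psi_{n_j})\to0$. Inequality (12) therefore gives, for every optimal plan $\pi$,
$$\pi^-(g)+\limsup_j\Theta_j(\phi_j,\psi_j)\le\pi(g).$$
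Thus $\pi^-$ minimizes $\pi(g)$. Taking $\pi=\pi^-$ shows that $\Theta_j(\phi_j,\psi_j)\to0$. By Jensen's inequality,
$$\phi_j\to\phi\ \text{ in }L^1(\mu_t),\qquad\psi_j\to\psi\ \text{ in }L^1(\nu_t).$$
For large $j$, our solutions are consequently $(n_j,K_1)$-triples. Lemma 6 and (14) give
$$\pi_j(A_{n_j})+B^k(\phi_j,\psi_j)\le\mathcal W'(t)+2e_k(t)+2/j.\tag{18}$$

We pass to the limit term by term.

* **Drift.** We have $|A_n-A|\le p(\alpha_t\oplus\beta_t)1_{\{|x-y|>n\}}$. Tightness, (5) and (16) give $\pi_j(A_{n_j})\to\pi^-(A)$.
* **Loss.** By (6), $\mu_t(1_E\lambda_t|\phi_j|)\le C\int_{E\times\mathbb R^d}\alpha_t\oplus\beta_t\,d\pi_j$ for Borel $E$. By (5), the functions $\lambda_t\phi_j$ are uniformly integrable. They therefore converge to $\lambda_t\phi$ in $L^1(\mu_t)$.
* **Gain.** We have $\phi_j\to\phi$ in measure for the part of $\sigma_t$ absolutely continuous with respect to $\mu_t$. The same holds for the singular part by (R) and Lemma 7. Since $|\phi_j\vee(-k)|\le k+q\in L^1(\sigma_t)$, dominated convergence applies.

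The terms with $\psi_j$ are handled identically. So (18) gives the first inequality in (17). For the second, choose $n_j$ with $D_{n_j}'(t)\ge\mathcal W'(t)-1/j$, and repeat the argument with $Z^+$ and the upper bound in (14).

### Step 5. Conclusion

Let $\pi$ be any optimal plan and let $\eta>0$. Take $g$ as in (16). The upper bound in (17) gives
$$\mathcal W'(t)\le\pi(A)+2\eta+B^k(\phi,\psi)\qquad\text{for all }k.$$
The decreasing sequence $B^k(\phi,\psi)$ is therefore bounded below. Hence $\phi\in L^1(\sigma_t)$, $\psi\in L^1(\tilde\sigma_t)$, and
$$B^k(\phi,\psi)\downarrow B:=S_t(\phi)+\tilde S_t(\psi).$$

Now use the lower bound in (17) with $-g$ in place of $g$. Since $B^k\ge B$ and $\inf_ke_k(t)=0$, it gives $\pi(A)-2\eta+B\le\mathcal W'(t)$. Letting $\eta\to0$ proves (4) for normalized pairs.

Any Kantorovich pair can be normalized by adding opposite constants. This leaves (4) unchanged, because $S_t(1)=\tilde S_t(1)=0$. ∎

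## 7. Proof of Proposition 2

In cases (a) and (c), every point of the support is regular, so Lemma 4(ii) applies.

**Case (b).** Since $v=0$, (2) is an identity of finite measures and holds for bounded Borel $f$. Let $t>0$ and $\mu_t(E)=0$. For $E_j=E\cap\{\lambda\le j\}$ we have
$$\frac d{ds}\big(e^{js}\mu_s(E_j)\big)\ge\sigma_s(E_j)\quad\text{a.e.}$$
Integrating over $[0,t]$ shows that $\sigma_s(E)=0$ for a.e. $s<t$. Equivalently, $\mu_s(\{x:\lambda(x)Q(x,E)>0\})=0$ for a.e. $s<t$. By continuity in $s$, this also holds at $s=t$. Thus $\sigma_t\ll\mu_t$.

**Case (d).** We may assume $p>1$. Choose $s$ with $d+1<s<m/(p-1)$, and $\eta\in(0,1)$ with $s(1-\eta)>d+1$. Let $\chi\in C_c^1$ satisfy $0\le\chi\le1$, $\chi=1$ on $[0,1]^d$, and $|\nabla\chi|\le C\chi^{1-\eta}$. A high power of a smooth cutoff has these properties.

Fix a bounded region. For a dyadic cube $P=z+[0,r)^d$ meeting it, with $r\le1$, put $u_P(t)=\mu_t(\chi((\cdot-z)/r))$. By (2), local boundedness and Jensen's inequality,
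$$\sigma_t(P)\le u_P'(t)+Cr^{-1}u_P(t)^{1-\eta}\quad\text{a.e.}$$
Also $\int_0^T1_{\{u_P<r^s\}}u_P'\,dt=[u_P\wedge r^s]_0^T\le r^s$. Summing over the $O(r^{-d})$ cubes gives
$$\sum_P\int_0^T1_{\{u_P(t)<r^s\}}\,\sigma_t(P)\,dt\le Cr^{s(1-\eta)-d-1}.$$

The right side is summable over dyadic $r$. By Borel–Cantelli, for $\sigma_t(dx)\,dt$-a.e. $(t,x)$ we have $\mu_t(B(x,Cr))\ge r^s$ for all small dyadic $r$. Since $s(p-1)/m<1$, these points are regular. ∎

## 8. Proof of Corollary 3

Processes of types (J) and (P) define flows with $v=b$. They satisfy (3), and Proposition 2 applies to them.

For type (D), put $r=m/(m-p+1)\in(1,2)$. The next lemma shows that the marginals form a flow with velocity
$$v_t=b_t-\operatorname{div}(a_tu_t)/u_t.$$
This flow satisfies (3) and case (c) of Proposition 2. With the conventions of Section 1, (4) is then exactly (1).

**Lemma 8.** *For a process of type (D), $\mu_t$ has full support for $t>0$. For a.e. $t$ it has a density $u_t\in W^{1,1}$, and*
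$$\int_0^T\!\!\int|\nabla u_t/u_t|^r\,u_t\,dx\,dt<\infty\qquad(1<r<2).$$

*Proof.* **A weighted gradient bound.** Let $\rho$ be the probability density proportional to $\langle z\rangle^{-d-2}$. Put $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$ and $u=\mu_t*\rho_\delta$, for $\delta\le1$. By cutoff and mollification, the forward equation extends to $C_b^2$. It gives
$$\partial_tu=\operatorname{div}(a\nabla u+\xi u)+S_t*\rho_\delta,$$
where
$$\xi u(x)=\int(a(y)-a(x))\nabla\rho_\delta(x-y)\,\mu_t(dy)-(b\mu_t)*\rho_\delta(x).$$
Since $|z||\nabla\rho_\delta(z)|\le(d+2)\rho_\delta(z)$, Jensen's inequality yields $\iint|\xi|^2u\le C$. Constants without the subscript $\delta$ are independent of $\delta$.

For $\eta\in(0,1)$, define $H$ by $H(0)=0$ and $H'(u)=u^\eta/(1+u^\eta)$. Then $0\le H(u)\le u$ and $H''(u)=\eta w/u$, where $w=(2+u^\eta+u^{-\eta})^{-1}\le1$.

Test the equation with $H'(u)$. Integration by parts is valid because the flux lies in $W^{1,1}$ and $|\nabla u|\le C_\delta u$. Ellipticity, Young's inequality and $\int_0^T|S_t|(\mathbb R^d)\,dt<\infty$ give
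$$\iint w\,|\nabla u|^2/u\le C_\eta.\tag{19}$$

**Removing the weight.** Take first $\eta=1/(d+2)$ and $z=(u^{(1-\eta)/2}-1)^+$. Then $z^2\le u$ and $|\nabla z|^2\le w|\nabla u|^2/u$. The Gagliardo–Nirenberg inequality
$$\int z^{2+4/d}\le C\Big(\int|\nabla z|^2\Big)\Big(\int z^2\Big)^{2/d}$$
therefore gives $\iint u^{1+1/d}\le C$. The first moment bound and Hölder's inequality give $\int u^{1-s}\le C_s$ for $0<s<1/(d+1)$.

Now fix $r\in(1,2)$ and choose $\eta$ with $\eta r/(2-r)<1/(d+1)$. By these bounds and (19),
$$\iint|\nabla u/u|^ru\le\Big(\iint w|\nabla u|^2/u\Big)^{r/2}\Big(\iint u\,w^{-r/(2-r)}\Big)^{1-r/2}\le C.$$
Let $\delta\to0$ and put $r'=r/(r-1)$. For every smooth compactly supported vector field $\zeta(t,x)$,
$$\Big|\int_0^T\mu_t(\operatorname{div}\zeta_t)\,dt\Big|\le C\|\zeta\|_{L^{r'}(\mu_t\,dt)}.$$
By duality, there is $\mathbf s\in L^r(\mu_t\,dt)$ with $\nabla\mu_t=\mathbf s_t\mu_t$ in distributions for a.e. $t$. A finite measure whose gradient is a finite measure has a BV density. Here the gradient is absolutely continuous with respect to $\mu_t$, so the density lies in $W^{1,1}$. This proves the estimate.

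**Full support.** Fix $t>0$ and $\delta>0$. Let $(x_s)_{s\le t}$ be an affine path from a point of $\operatorname{supp}\mu_0$ to an arbitrary point. Put $h=(\delta^2-|x-x_s|^2)^+$ and $\chi_s=e^{Ms}h^3$. Ellipticity and local boundedness of the coefficients give constants $c_0>0$ and $C$, independent of $M$, such that
$$(\partial_s+L_s)\chi_s\ge e^{Ms}h\,(Mh^2-Ch+c_0\delta^2).$$
For large $M$ the right side is nonnegative. Hence $\mu_t(\chi_t)\ge\mu_0(\chi_0)>0$, and so $\mu_t(B(x_t,\delta))>0$. ∎
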